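\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonlinear stochastic Volterra equations]
{Path regularity of nonlinear stochastic Volterra equations by variational methods}
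\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the variational theory of Pardoux, Krylov and Rozovskii to Volterra equations with singular kernels, including the fractional kernels of every order $\beta\in(0,1]$. The drift may be nonlinear, random and merely measurable in time, and the noise is an arbitrary local $L^2$-martingale in the pivot Hilbert space. We show that there is a unique solution, that it is c\`adl\`ag in this space with the same jumps as the noise, and that it satisfies a maximal inequality. The proof combines hole-filling along a subordinator with a decomposition of the martingale by real interpolation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stochastic Volterra equation
\begin{equation}\label{eq:V}
u(t)=u_0+\int_0^t a(t-s)A(s,u(s))\,ds+L(t),\qquad t\in[0,T],
\end{equation}
on a Gelfand triple $V\subseteq H\subseteq V^*$. The scalar kernel $a$ may be singular at $0$, the maps $-A(s,\cdot):V\to V^*$ are monotone and coercive up to lower order terms, and $L$ is a c\`adl\`ag local $L^2$-martingale in $H$. We ask for a solution whose paths in $H$ are as regular as those of $L$. Equations of this kind describe heat conduction and diffusion in media with memory, see \cite{Pruss}. The model kernel $a(t)=t^{\beta-1}/\Gamma(\beta)$ corresponds to a time derivative of order $\beta$.

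For a fixed linear operator $A$ the question was studied by Peszat and Zabczyk \cite{PZ}, who assumed self-adjointness, and by Schnaubelt and Veraar \cite{SV}, who replaced it by a bounded $H^\infty$-calculus. Both papers write $u$ as a stochastic convolution and dilate the resolvent family to a group. Some structure is indispensable: Veraar and van Winden \cite{VvW} recently showed that the paths can be unbounded when $a=1$ and $A$ generates an analytic semigroup.

No convolution formula is available for operators such as
\[
\operatorname{div}\big(c(t,\omega,x)\nabla u\big),\qquad
\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big),\qquad
\Delta\big(|u|^{p-2}u\big).
\]
If $a=1$, they are covered by the variational theory of Pardoux \cite{Par} and Krylov and Rozovskii \cite{KR}, and by its extension to general martingales in \cite{GK,Gy}. That theory rests on the following fact: a process $u=u_0+1*f+L$ with $u\in L^p(0,T;V)$ and $f\in L^{p'}(0,T;V^*)$ is automatically c\`adl\`ag in $H$. With a singular kernel in place of $1$ this is false. If $\beta\le 1/2$, it fails even for $V=H=\R$, $p=2$ and $L=0$.

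Accordingly, the known variational results for singular kernels give weaker conclusions. Zacher \cite{Za09} treated linear deterministic problems. Liu, R\"ockner and da Silva \cite{LRS18,LRS21} treated monotone operators with additive Gaussian noise, under the assumption that the noise term takes values in $V$. These papers show that $k*u$ is continuous in $H$, where $k*a=1$. For $u$ itself, Theorems~2.2 and 2.3 of \cite{LRS21} give continuity in $V^*$ provided that $a\in L^p_{\rm loc}$. More is known for particular classes, such as autonomous deterministic equations \cite{Gri,Aka}, scalar deterministic equations of second order \cite{Za13}, and linear or semilinear stochastic equations \cite{CKK}.

In Theorem~\ref{thm:main} we prove that \eqref{eq:V} has a unique solution for every $H$-valued local $L^2$-martingale $L$ and every initial value in $H$, and that $u-L$ is continuous in $H$. For $L^2$-martingales, and in the absence of a forcing term, we obtain the estimate
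\[
\E\sup_{t\le T}\Big(\|u(t)\|_H^2+\int_0^t a(t-s)\|u(s)\|_V^p\,ds\Big)
\le C\,\E\big(\|u_0\|_H^2+\|L(T)\|_H^2\big),
\]
which for $a=1$ is the classical one. If $V$ is a Hilbert space and $p=2$, every completely monotone kernel is allowed. For general $V$ and $p\in(1,\infty)$ we require that $a$ is bounded or satisfies a scaling condition. This covers all $\beta\in(0,1]$, and the theorem is false for $\beta\in(1,2)$. As far as we know, the continuity statement is new for $\beta<1$ even if $L=0$ and the operators $A(t,\cdot)$ are linear. Since nothing is assumed about the quadratic variation of $L$, the result carries over to multiplicative noise of gradient type, see Theorem~\ref{thm:mult}.

The idea is to replace integrability of the energy density $\|u\|_V^p+\|A(u)\|_{V^*}^{p'}$ by membership in the Kato class of $a$. We first show that this property implies continuity of $u-L$ in $H$. Second, we show that deterministic coercive equations propagate it from the data to the solution. Here we use Widman's hole-filling device \cite{Wid}, carried out in the time variable of the subordinator with potential density $a$. The Poincar\'e inequality which it requires is the one for infinitely divisible laws due to Chen \cite{Chen}. Third, we write an arbitrary martingale as $z-a*h$, where $\|z\|_V^p+\|h\|_{V^*}^{p'}$ belongs to the Kato class. Subtracting $z$ then turns \eqref{eq:V} into a deterministic problem. The first and the third step exploit the identity $H=(V^*,V)_{1/2,2}$ of Lions and Peetre \cite{LP}, see also \cite{CS}. It splits $\|x\|_H^2$ into convex pieces, and Doob's inequality can be applied to each piece separately.

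\section{Preliminaries}

Let $H$ be a real separable Hilbert space with norm $\|\cdot\|$, and let $V$ be a separable reflexive Banach space which is continuously and densely embedded in $H$. We write $\|\cdot\|_*$ for the norm of $V^*$ and $\lb\cdot,\cdot\rb$ for both the scalar product and the duality. We fix $T>0$ and $p\in(1,\infty)$ and put
\[
q=p/(p-1),\qquad \cV=L^p(0,T;V)\cap L^2(0,T;H).
\]
Functions of time are taken to be Borel measurable and equal to zero on $[-\infty,0)$, and $\sup_t$ refers to $t\in[0,T]$. We work on a complete probability space $(\Omega,\F,\P)$ whose filtration $(\F_t)$ satisfies the usual conditions, and we set $\Omega_T=\Omega\times(0,T)$. Martingales are always c\`adl\`ag. Constants $C$ depend only on $a$, $T$, $p$, the Gelfand triple and the constants in the hypotheses.

\subsection{Volterra kernels}

We denote Laplace transforms by a hat.

\begin{definition}
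A kernel $a\in L^1_{\rm loc}(\R_+)$ is \emph{admissible} if it is positive and nonincreasing and $\psi=1/\hat a$ is a Bernstein function, that is,
\[
\psi(\lambda)=k_0\lambda+\int_{(0,\infty]}(1-e^{-\lambda r})\,\nu(dr),\qquad \lambda>0,
\]
for some $k_0\ge0$ and some measure $\nu$ with $\int (1\wedge r)\,\nu(dr)<\infty$.
\end{definition}

These are the nonincreasing kernels which are completely positive in the sense of Cl\'ement and Nohel \cite{CN}. Every nonzero completely monotone $a\in L^1_{\rm loc}(\R_+)$ is admissible by Theorem~7.3 of \cite{SSV}. From now on $a$ is admissible, and we set $U(t)=\int_0^t a(s)\,ds$.

By Theorem~5.2 of \cite{SSV} there is a convolution semigroup $(\mu_\theta)_{\theta\ge0}$ of subprobability measures on $[0,\infty)$ with $\hat\mu_\theta=e^{-\theta\psi}$. The operators $P_\theta f=\mu_\theta*f$ form a strongly continuous semigroup on $L^r(0,T;E)$ for every Banach space $E$ and $r\in[1,\infty)$, with norms at most $\mu_\theta([0,T])$. Fubini's theorem gives
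\begin{equation}\label{eq:weight}
\int_0^T e^{-\lambda t}P_\theta\varphi(t)\,dt\le e^{-\theta\psi(\lambda)}\int_0^T e^{-\lambda t}\varphi(t)\,dt,
\qquad \varphi\ge0,\ \lambda>0 .
\end{equation}
Comparing Laplace transforms we see that $\int_0^\infty\mu_\theta(ds)\,d\theta=a(s)\,ds$. Hence $v=a*f$ satisfies
\begin{equation}\label{eq:pot}
v(t)=\int_0^\infty P_\theta f(t)\,d\theta,\qquad v(t)-P_\tau v(t)=\int_0^\tau P_\theta f(t)\,d\theta
\end{equation}
whenever $(a*\|f\|_E)(t)<\infty$. It also follows that, for fixed $t$, a change of $f$ on a null set affects $P_\theta f(t)$ only for a null set of $\theta$.

For $n\in\Z$ let $Q_n=2^n\int_0^\infty e^{-2^n\theta}P_\theta\,d\theta$. This is the convolution with a function $r_n$ such that $0\le r_n\le 2^na$ and $\int r_n\le1$. On $L^2(0,T;H)$ the operators $Q_n$ converge strongly to $I$ as $n\to\infty$ and to $0$ as $n\to-\infty$. From $\hat r_n=2^n/(2^n+\psi)$ we get
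\begin{equation}\label{eq:Q}
Q_nf=2^n a*(I-Q_n)f,\qquad Q_n-Q_{n-1}=Q_{n-1}(I-Q_n).
\end{equation}
The function $s_n(t)=1-\int_0^t r_n$ is nonnegative and nonincreasing, and it solves $s_n+2^na*s_n=1$. Therefore
\begin{equation}\label{eq:s}
0\le s_n(t)\le (1+2^nU(t))^{-1},\qquad t\ge0 .
\end{equation}

\begin{definition}
The \emph{Kato class} $\cK$ consists of all nonnegative $g\in L^1(0,T)$ with
\[
\lim_{r\to0}\ \sup_t\int_0^r a(s)g(t-s)\,ds=0 .
\]
\end{definition}

It contains all bounded nonnegative functions, and all integrable ones if $a$ is bounded. For $g\ge0$, $R\in(0,T]$ and $\sigma,\theta>0$ we put
\[
\|g\|_a=\sup_t\,(a*g)(t),\qquad \cW_R(g)=\sup_t\int_{t-R}^t g(s)\,ds,\qquad w_\sigma(\theta)=\min\{1,\sigma/\theta\}.
\]
Note that $a(T)\|g\|_{L^1}\le\|g\|_a$. The convolution of two nonnegative integrable functions is lower semicontinuous, so its supremum over $[0,T]$ equals its essential supremum. Finally, let $m$ be the measure on $(0,T]$ with $m([s,T])=a(s)$ for almost all $s$.

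\begin{lemma}\label{lem:kato}
Let $0\le g\in L^1(0,T)$.
\begin{enumerate}[\rm (a)]
\item If $g\in\cK$, then $\|g\|_a<\infty$, $\|g\one_{\{g>n\}}\|_a\to0$ as $n\to\infty$, and
\[
\lim_{\sigma\to0}\ \sup_t\int_0^\infty w_\sigma(\theta)P_\theta g(t)\,d\theta=0 .
\]
\item If $\operatorname{ess\,sup}_t\int_0^\sigma P_\theta g(t)\,d\theta\to0$ as $\sigma\to0$, then $g\in\cK$.
\item We have $\|g\|_a\le\int \cW_R(g)\,m(dR)$. If this integral is finite, then $g\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two claims follow from
\[
\|g\one_{\{g>n\}}\|_a\le \sup_t\int_0^r a(s)g(t-s)\,ds+a(r)\|g\one_{\{g>n\}}\|_{L^1},\qquad n\ge0 .
\]
The integral in the third claim is at most $\|g\one_{\{g>n\}}\|_a+n\int_0^\infty w_\sigma(\theta)\mu_\theta([0,T])\,d\theta$, and the last term tends to $0$ with $\sigma$ by dominated convergence.

(b) Call the essential supremum $\eps(\sigma)$. It is a supremum because $\int_0^\sigma\mu_\theta\,d\theta$ has a density. Since $\mu_\theta([0,r])$ is nonincreasing in $\theta$, we obtain
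\begin{align*}
\int_0^r a(s)g(t-s)\,ds&=\sum_{n\ge0}\int_0^\sigma\!\!\int_{[0,r]}g(t-s)\,(\mu_{n\sigma}*\mu_\theta)(ds)\,d\theta\\
&\le\eps(\sigma)\sum_{n\ge0}\mu_{n\sigma}([0,r])\le\eps(\sigma)\big(1+U(r)/\sigma\big).
\end{align*}
Now take $\sigma=U(r)$.

(c) By Fubini's theorem, $\int_0^r a(s)g(t-s)\,ds\le\int\cW_{R\wedge r}(g)\,m(dR)$ for $r\le T$. The case $r=T$ is the first claim. The second follows by dominated convergence, as $\cW_r(g)\to0$ for $r\to0$.
\end{proof}

The first inequality of the next lemma is well known, cf.\ \cite{Za09,LRS21}. The second one is a localized version of it, and is the basis of the hole-filling argument.

\begin{lemma}\label{lem:energy}
Let $v\in\cV$ and $f\in L^q(0,T;V^*)$ satisfy $v=a*f$, and let $\sigma>0$. Then almost everywhere on $[0,T]$ we have
\begin{align}
\|v\|^2&\le 2\,a*\lb f,v\rb,\label{eq:en1}\\
\int_0^\infty w_\sigma(\theta)P_\theta\lb f,v\rb\,d\theta&\ge
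\int_0^\sigma\lb P_\theta f,P_\sigma v\rb\,d\theta+\int_\sigma^\infty\frac\sigma\theta\,\lb P_\theta f,P_\theta v\rb\,d\theta .\label{eq:en2}
\end{align}
\end{lemma}

\begin{proof}
We convolve $v$ and $f$ with a mollifier supported in $(0,\eps)$. This preserves the relation $v=a*f$. As $\eps\to0$, all terms in \eqref{eq:en1} and \eqref{eq:en2} converge in $L^1(0,T)$, since $\int_0^\infty\mu_\theta([0,T])\,d\theta<\infty$. So we may assume that $v$ and $f$ are smooth on $(-\infty,T]$.

For smooth $\varphi$, Phillips' formula (Chapter~13 of \cite{SSV}) says that $\partial_\theta P_\theta\varphi=-P_\theta D\varphi=-DP_\theta\varphi$, where
\[
D\varphi(t)=k_0\varphi'(t)+\int_{(0,\infty]}(\varphi(t)-\varphi(t-r))\,\nu(dr).
\]
In particular $Dv=f$ by \eqref{eq:pot}. Put
\[
\Gamma(v):=2\lb Dv,v\rb-D\|v\|^2=\int_{(0,\infty]}\|v-v(\cdot-r)\|^2\,\nu(dr).
\]
Jensen's inequality yields $\Gamma(P_\theta v)\le P_\theta\Gamma(v)$. We now evaluate all functions at a fixed $t$ and consider $\Sigma(\theta)=P_\theta\|v\|^2-\|P_\theta v\|^2\ge0$. The usual semigroup argument (see \cite{BGL}) gives the Poincar\'e inequality
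\[
\Sigma(\theta)=\int_0^\theta\partial_\tau\big(P_\tau\|P_{\theta-\tau}v\|^2\big)\,d\tau
=\int_0^\theta P_\tau\Gamma(P_{\theta-\tau}v)\,d\tau\le\theta P_\theta\Gamma(v).
\]
It follows that
\[
2P_\theta\lb f,v\rb-2\lb P_\theta f,P_\theta v\rb=P_\theta\Gamma(v)-\Sigma'(\theta)\ge\Sigma(\theta)/\theta-\Sigma'(\theta).
\]
Let $w=1$ or $w=w_\sigma$. In both cases $w/\theta+w'\ge0$. Since $\Sigma$ vanishes at $0$ and at $\infty$, an integration by parts leads to
\[
\int_0^\infty w(\theta)P_\theta\lb f,v\rb\,d\theta\ge\int_0^\infty w(\theta)\lb P_\theta f,P_\theta v\rb\,d\theta .
\]
Recall that $P_\theta f=-\partial_\theta P_\theta v$. For $w=1$ the right-hand side thus equals $\frac12\|v\|^2$, which proves \eqref{eq:en1}. For $w=w_\sigma$ we get \eqref{eq:en2}, because
\[
\int_0^\sigma\lb P_\theta f,P_\theta v-P_\sigma v\rb\,d\theta=\tfrac12\|v-P_\sigma v\|^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Interpolation between $V$ and $V^*$}

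For $n\in\Z$ and $x\in V^*$ we define
\[
N_n(x)=\inf_{y\in V}\ 2^{-n}\big(\|y\|_V^p+\|2^n(x-y)\|_*^q\big).
\]
The function $N_n$ is convex and even, vanishes only at $0$, and satisfies
\begin{equation}\label{eq:N}
N_n(x)\le2^{n(q-1)}\|x\|_*^q,\qquad N_n(x+x')\le C\big(N_n(x)+N_n(x')\big).
\end{equation}
In particular it is continuous on $V^*$. Fix a dense sequence in $V$. For $x\ne0$ let $\pi_nx$ be its first member $y$ for which the expression under the infimum is less than $2N_n(x)$, and let $\pi_n0=0$. The nonlinear maps $\pi_n:V^*\to V$ are Borel measurable.

Parts (a) and (b) below are a form of the Lions--Peetre identity. We include the proof since we need the intermediate estimate \eqref{eq:band}.

\begin{lemma}\label{lem:N}
\begin{enumerate}[\rm (a)]
\item For $x\in H$ we have $\sum_{n\in\Z}N_n(x)\le2p\|x\|^2$.
\item For $x\in V^*$ and integers $i\le j$ we have
\begin{equation}\label{eq:band}
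\|\pi_jx-\pi_ix\|^2\le C\sum_{n=i}^jN_n(x).
\end{equation}
If $\sum_nN_n(x)<\infty$, then $x\in H$ and $\|x\|^2\le C\sum_nN_n(x)$.
\item Every $H$-valued $L^2$-martingale $M$ satisfies $\E\sup_tN_n(M(t))\le C\,\E N_n(M(T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\tau>0$ let $e(\tau)\in[0,\frac12\|x\|^2]$ be the minimum of $\frac12\|x-y\|^2+\frac\tau p\|y\|_V^p$ over $y\in V$, attained at $y_\tau$. Then $(x-y_\tau)/\tau$ is a subgradient of $\frac1p\|\cdot\|_V^p$ at $y_\tau$, so that $\|(x-y_\tau)/\tau\|_*^q=\|y_\tau\|_V^p$. Using $y_\tau$ as a competitor for $e(\tau/2)$, we find for $\tau=2^{-n}$ that
\[
N_n(x)\le2\tau\|y_\tau\|_V^p\le4p\big(e(\tau)-e(\tau/2)\big).
\]
The sum over $n$ telescopes.

(b) Put $\xi_n=\pi_{n+1}x-\pi_nx$ and $d_n=N_n(x)+N_{n+1}(x)$. We have
\[
\|\pi_nx\|_V+\|\xi_n\|_V\le C2^{n/p}d_n^{1/p},\qquad \|x-\pi_nx\|_*+\|\xi_n\|_*\le C2^{-n/p}d_n^{1/q}.
\]
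For $k\le n$ this gives $|\lb\xi_n,\xi_k\rb|\le\|\xi_n\|_*\|\xi_k\|_V\le C2^{-(n-k)/p}(d_k+d_n)$. Expanding $\|\sum_{n=i}^{j-1}\xi_n\|^2$ we obtain \eqref{eq:band}. If the series converges, then $\pi_ix\to0$ in $V$ as $i\to-\infty$. Moreover, as $j\to\infty$, the sequence $(\pi_jx)$ is Cauchy in $H$ and tends to $x$ in $V^*$.

(c) Let $\xi=\pi_nM(T)$. Taking $y=\E(\xi|\F_t)$ in the definition of $N_n$ we get
\[
N_n(M(t))\le2^{-n}\Big(\E\big(\|\xi\|_V\,\big|\,\F_t\big)^p+\E\big(\|2^n(M(T)-\xi)\|_*\,\big|\,\F_t\big)^q\Big).
\]
Apply Doob's inequality in $L^p$ and in $L^q$.
\end{proof}

\section{The main result}

Let $A:[0,T]\times\Omega\times V\to V^*$ be progressively measurable for each fixed $x\in V$. We usually suppress $\omega$. We assume that there are $\delta,K>0$ and a progressively measurable process $g$ with paths in $\cK$ such that, for all $(t,\omega)$ and $x,y,y'\in V$,
\begin{enumerate}
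\item[(A1)] the map $\R\ni r\mapsto\lb A(t,x+ry),y'\rb$ is continuous,
\item[(A2)] $\lb A(t,x)-A(t,y),x-y\rb\le K\|x-y\|^2$,
\item[(A3)] $\lb A(t,x),x\rb\le-\delta\|x\|_V^p+K\|x\|^2+g(t)$,
\item[(A4)] $\|A(t,x)\|_*^q\le K(\|x\|_V^p+\|x\|^2)+g(t)$.
\end{enumerate}
For $a=1$ these are the standard hypotheses of the variational theory. As usual, (A1) and (A2) imply that $A(t,\cdot)$ is demicontinuous, see \cite{LR}. Hence $A(u):=A(\cdot,u(\cdot))$ is measurable and belongs to $L^q(0,T;V^*)$ for $u\in\cV$.

\begin{definition}
A \emph{solution} of \eqref{eq:V} is a progressively measurable process $u$ such that, almost surely, $u\in\cV$ and \eqref{eq:V} holds in $V^*$ for almost all $t$. Solutions which agree almost everywhere on $\Omega_T$ are identified.
\end{definition}

\begin{theorem}\label{thm:main}
Let $a$ be admissible, let {\rm (A1)--(A4)} hold, and assume at least one of the following conditions.
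\begin{enumerate}[\rm (1)]
\item $V$ is a Hilbert space and $p=2$.
\item There are $\beta\in(0,1)$ and $c>0$ with $U(R)\le c\,(R/r)^\beta U(r)$ for $0<r\le R\le T$.
\item The kernel $a$ is bounded.
\end{enumerate}
Let $u_0:\Omega\to H$ be $\F_0$-measurable and let $L$ be an $H$-valued local $L^2$-martingale with $L(0)=0$. Then \eqref{eq:V} has a unique solution $u$. Almost surely, the integral in \eqref{eq:V} exists in $V^*$ for every $t$ and defines an element of $C([0,T];H)$.

Thus $u$ has a representative which satisfies \eqref{eq:V} for all $t$, is c\`adl\`ag in $H$, and has the same jumps as $L$. If $L$ is an $L^2$-martingale, this representative satisfies
\begin{equation}\label{eq:max}
\E\sup_t\Big(\|u(t)\|^2+\int_0^ta(t-s)\|u(s)\|_V^p\,ds\Big)\le C\,\E\big(\|u_0\|^2+\|L(T)\|^2+\|g\|_a\big).
\end{equation}
\end{theorem}

The theorem is mainly of interest for unbounded kernels. In case (3) the continuity of a given solution could also be deduced from \cite{GK}.

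The proof rests on three propositions, which correspond to the three steps described in the introduction. The first two are deterministic and hold for every admissible kernel. For a $V$-valued function $z$ and a $V^*$-valued function $h$ we write
\[
\rho_{z,h}=\|z\|_V^p+\|h\|_*^q .
\]

\begin{proposition}\label{prop:trace}
Let $\ell:[0,T]\to H$ satisfy $S(\ell):=\sum_n\sup_tN_n(\ell(t))<\infty$. Suppose that $z=a*h+\ell$ almost everywhere and that $\rho=\rho_{z,h}\in\cK$. Then $v=a*h$ exists at every $t\in[0,T]$ and belongs to $C([0,T];H)$, and
\[
\sup_t\|v(t)\|^2\le C\big(\|\rho\|_a+S(\ell)\big).
\]
\end{proposition}

\begin{proof}
The functions $a*(h\one_{\{\rho\le n\}})$ are continuous in $V^*$. Since $\|h\|_*\le\rho$ on $\{\rho>1\}$, Lemma~\ref{lem:kato}(a) shows that $v$ exists everywhere and is their uniform limit. So $v\in C([0,T];V^*)$.

Fix $t$. By \eqref{eq:pot}, for almost every $\tau>0$ we have
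\[
v(t)=P_\tau z(t)+\int_0^\tau P_\theta h(t)\,d\theta-P_\tau\ell(t).
\]
If $2^{-n-1}<\tau<2^{-n}$, then \eqref{eq:N} and Jensen's inequality imply
\[
N_n(v(t))\le C2^{-n}\Big[P_\tau\rho(t)+\Big(\frac1\tau\int_0^\tau\|P_\theta h(t)\|_*\,d\theta\Big)^q\Big]+C\sup_sN_n(\ell(s)).
\]
We average over $\tau$, sum over $n\ge j$, and use Hardy's inequality in $L^q(0,2^{-j})$. The result is
\begin{equation}\label{eq:tail}
\sum_{n\ge j}N_n(v(t))\le C\int_0^{2^{-j}}P_\theta\rho(t)\,d\theta+C\sum_{n\ge j}\sup_sN_n(\ell(s)).
\end{equation}
Letting $j\to-\infty$ and using Lemma~\ref{lem:N}(b), we see that $v(t)\in H$ and that the asserted estimate holds. The same lemma and \eqref{eq:N} give
\[
\|v(t)-v(t')\|^2\le C2^{j(q-1)}\|v(t)-v(t')\|_*^q+C\sup_s\sum_{n\ge j}N_n(v(s)).
\]
The last term tends to $0$ as $j\to\infty$ by \eqref{eq:tail} and Lemma~\ref{lem:kato}(a). Hence $v$ is continuous in $H$.
\end{proof}

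\begin{proposition}\label{prop:hole}
Let $v\in\cV$ and $f\in L^q(0,T;V^*)$ satisfy $v=a*f$, and put $\rho=\rho_{v,f}$. Suppose that
\[
\lb f,v\rb\le-\delta_1\rho+K_1\|v\|^2+g_1\qquad\text{almost everywhere}
\]
for some $\delta_1,K_1>0$ and $g_1\in\cK$. Then $\rho\in\cK$ and $\|v\|_{L^\infty(0,T;H)}^2+\|\rho\|_a\le C\|g_1\|_a$.
\end{proposition}

\begin{proof}
From \eqref{eq:en1} we get $\frac12\|v\|^2+\delta_1a*\rho\le K_1a*\|v\|^2+\|g_1\|_a$. The estimate follows from Gronwall's lemma for convolution inequalities. Enlarging $g_1$ by a constant, we may now assume that $\lb f,v\rb\le-\delta_1\rho+g_1$.

By Fubini's theorem, almost every $t$ has the property that \eqref{eq:en2} holds at $t$ for almost all $\sigma$. Fix such a $t$ and put
\begin{gather*}
\Phi(\sigma)=\int_0^\sigma P_\theta\rho(t)\,d\theta,\qquad
\Psi(\sigma)=\int_0^\infty w_\sigma(\theta)P_\theta\rho(t)\,d\theta,\\
G(\sigma)=\sup_s\int_0^\infty w_\sigma(\theta)P_\theta g_1(s)\,d\theta .
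\end{gather*}
These functions are nondecreasing, and $\Phi\le\Psi\le\|\rho\|_a$. The first two are locally absolutely continuous, with
\[
\Phi'(\sigma)=P_\sigma\rho(t),\qquad \sigma\Psi'(\sigma)=\int_\sigma^\infty\frac\sigma\theta\,P_\theta\rho(t)\,d\theta .
\]
Since $\|P_\theta v\|_V^p+\|P_\theta f\|_*^q\le P_\theta\rho$, we infer from \eqref{eq:en2} and Young's inequality that
\begin{align*}
\delta_1\Psi(\sigma)&\le G(\sigma)+\int_0^\sigma\|P_\theta f(t)\|_*\|P_\sigma v(t)\|_V\,d\theta+\sigma\Psi'(\sigma)\\
&\le G(\sigma)+\tfrac12\delta_1\Phi(\sigma)+C\sigma\Phi'(\sigma)+\sigma\Psi'(\sigma).
\end{align*}
So $\Xi=\Phi+\Psi$ satisfies $\Xi(\sigma)\le C_0\sigma\Xi'(\sigma)+C_0G(\sigma)$ for almost all $\sigma$, where $C_0$ does not depend on $t$. For each $\tau>0$, the function $\sigma^{-1/C_0}(\Xi(\sigma)-C_0G(\tau))$ is therefore nondecreasing on $(0,\tau]$. Consequently
\[
\Phi(\sigma)\le2(\sigma/\tau)^{1/C_0}\|\rho\|_a+C_0G(\tau),\qquad 0<\sigma\le\tau .
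\]
Let first $\sigma\to0$ and then $\tau\to0$. Parts (a) and (b) of Lemma~\ref{lem:kato} show that $\rho\in\cK$.
\end{proof}

Next we solve the equation path by path when the input has the form $z-a*h$. This is a standard application of monotonicity methods, cf.\ \cite{Lions,LRS21}. We give the argument because our assumptions differ slightly from those in the literature.

\begin{lemma}\label{lem:solve}
Fix $\omega$ and let $\ell=z-a*h$ with $z\in\cV$ and $h\in L^q(0,T;V^*)$. Then there is exactly one $u\in\cV$ with $u=a*A(u)+\ell$. If in addition $\rho_{z,h}+\|z\|^2\in\cK$, then $\rho_{u,A(u)}\in\cK$ and
\begin{equation}\label{eq:apriori}
\|u-z\|_{L^\infty(0,T;H)}^2+\|\rho_{u,A(u)}\|_a\le C\,\big\|\,g+\rho_{z,h}+\|z\|^2\,\big\|_a .
\end{equation}
If $\ell$ is an adapted c\`adl\`ag process in $H$ and almost all of its paths are of the above form, then $u$ can be chosen progressively measurable.
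\end{lemma}

\begin{proof}
With $v=u-z$ and $F(v)=A(v+z)-h$, the equation reads $v=a*F(v)$. We write $\lb F(v),v\rb=\lb A(u),u\rb-\lb A(u),z\rb-\lb h,v\rb$ and use (A3), (A4) and Young's inequality. This gives $\delta_1,K_1>0$, depending only on $\delta$, $K$ and $p$, such that every $v\in\cV$ satisfies
\begin{equation}\label{eq:coer}
\lb F(v),v\rb\le-\delta_1\rho_{v,F(v)}+K_1\|v\|^2+K_1\big(g+\rho_{z,h}+\|z\|^2\big)
\end{equation}
almost everywhere. As $\rho_{u,A(u)}\le C(\rho_{v,F(v)}+\rho_{z,h})$, the second assertion follows from Proposition~\ref{prop:hole}. The difference $d$ of two solutions satisfies $\|d\|^2\le2K\,a*\|d\|^2$ by \eqref{eq:en1} and (A2), so that $d=0$.

To prove existence, take $c>\max\{K,K_1\}$ and $\lambda>0$ with $\psi(\lambda)>2c$. We pair $\cV$ with $\cV^*=L^q(0,T;V^*)+L^2(0,T;H)$ by $(f|v)=\int_0^Te^{-\lambda t}\lb f,v\rb\,dt$. The map $\cB=cI-F:\cV\to\cV^*$ is bounded, hemicontinuous and monotone, and it is coercive by \eqref{eq:coer}. Let $D_\tau=(I-P_\tau)/\tau$. From \eqref{eq:weight} we get $(P_\tau v|v)\le e^{-\tau\psi(\lambda)/2}(v|v)$, so $D_\tau-cI$ is monotone for small $\tau$. The Browder--Minty theorem yields $v_\tau\in\cV$ with $(D_\tau-cI)v_\tau+\cB v_\tau=0$, that is, $D_\tau v_\tau=F(v_\tau)$.

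Since $(\cB v_\tau|v_\tau)\le0$, the family $(v_\tau)$ is bounded. Along a sequence $\tau\to0$ we thus have $v_\tau\rightharpoonup v$ in $\cV$ and $F(v_\tau)\rightharpoonup f$ in $L^q(0,T;V^*)$. The functions $a*F(v_\tau)=\frac1\tau\int_0^\tau P_\theta v_\tau\,d\theta$ converge weakly to $v$ in $L^2(0,T;H)$, whence $v=a*f$. By \eqref{eq:pot} we then have $D_\tau v\to f$ strongly in $\cV^*$, and so
\[
(\cB v_\tau|v_\tau-v)=-(D_\tau v_\tau-cv_\tau|v_\tau-v)\le-(D_\tau v-cv|v_\tau-v)\longrightarrow0 .
\]
Minty's lemma shows that the weak limit $cv-f$ of $\cB v_\tau$ equals $\cB v$. Thus $f=F(v)$.

Finally, let $\cV_t$ be the space $\cV$ with $t$ in place of $T$. The set of $(\omega,u)\in\Omega\times\cV_t$ for which $u=a*A(u)+\ell$ on $[0,t]$ is measurable for the product of $\F_t$ with the Borel $\sigma$-algebra. Almost all of its sections are singletons. As $\F_t$ is complete, the measurable projection theorem implies that $\omega\mapsto u|_{[0,t]}\in\cV_t$ is $\F_t$-measurable. Hence $\lim_nn\int_{t-1/n}^tu(s)\,ds$, set to $0$ where it does not exist in $V$, is a progressively measurable representative.
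\end{proof}

We need two estimates for martingales. In both of them $M$ is an $H$-valued $L^2$-martingale on $[0,T]$, and $M(0)$ need not vanish.

\begin{lemma}\label{lem:window}
For $n\in\Z$ and $R\in(0,T]$ we have
\[
\E\,\cW_R\big(\|(I-Q_n)M\|^2\big)\le34\,\E\|M(T)\|^2\int_0^Rs_n(r)^2\,dr .
\]
\end{lemma}

\begin{proof}
For a nonnegative, nonincreasing and absolutely continuous $\varphi$ put
\[
(\varphi\diamond M)(t)=\int_{[0,t]}\varphi(t-r)\,dM(r)=\varphi(0)M(t)+\int_0^t\varphi'(r)M(t-r)\,dr,
\]
where $M(0)$ counts as a jump. Then $(I-Q_n)M=s_n\diamond M$. We split $s_n=\varphi_1+\varphi_2$ with $\varphi_1=(s_n-s_n(R))^+$. The It\^o isometry and Fubini's theorem give
\[
\E\int_0^T\|\varphi_1\diamond M\|^2\,dt\le\E\|M(T)\|^2\int_0^Rs_n(r)^2\,dr .
\]
Moreover $\|\varphi_2\diamond M\|\le2s_n(R)\sup_t\|M(t)\|$. By Doob's inequality,
\[
\E\,\cW_R(\|\varphi_2\diamond M\|^2)\le16Rs_n(R)^2\,\E\|M(T)\|^2 .
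\]
It remains to note that $Rs_n(R)^2\le\int_0^Rs_n^2$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $u\in L^p(\Omega_T;V)\cap L^2(\Omega_T;H)$ and $f\in L^q(\Omega_T;V^*)$ be progressively measurable with $u=a*f+M$. Then for all $\lambda>0$,
\[
\E\int_0^Te^{-\lambda t}\big(\|u\|^2-2\hat a(\lambda)\lb f,u\rb\big)\,dt\le\int_0^\infty e^{-\lambda t}\,\E\|M(t\wedge T)\|^2\,dt .
\]
\end{lemma}

\begin{proof}
Put $F_\tau=\int_0^\tau P_\theta f\,d\theta$, $\varphi(t)=\E\|u(t)\|^2$ and $\chi(t)=\E\|M(t\wedge T)\|^2$. We turn $\mu_\tau$ into a probability measure by placing the missing mass at $\infty$. Applying \eqref{eq:pot} to $u-M$ we obtain, for almost all $t$,
\[
u(t)-F_\tau(t)=\int_{[0,\infty]}\big(u(t-s)+M(t)-M(t-s)\big)\,\mu_\tau(ds).
\]
The random variables $u(t-s)$ and $M(t)-M(t-s)$ are orthogonal in $L^2(\Omega;H)$. Hence Jensen's inequality yields
\[
\varphi-2\E\lb F_\tau,u\rb\le\E\|u-F_\tau\|^2\le P_\tau\varphi+\chi-P_\tau\chi .
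\]
We integrate against $e^{-\lambda t}$ over $[0,T]$. For $P_\tau\varphi$ we use \eqref{eq:weight}, and the integral of $\chi-P_\tau\chi\ge0$ is extended to $\R_+$. With $c_\tau=1-e^{-\tau\psi(\lambda)}$ this gives
\[
\int_0^Te^{-\lambda t}\big(c_\tau\varphi-2\E\lb F_\tau,u\rb\big)\,dt\le c_\tau\hat\chi(\lambda).
\]
The claim follows since $F_\tau/c_\tau\to\hat a(\lambda)f$ in $L^q(\Omega_T;V^*)$ as $\tau\to0$.
\end{proof}

We come to the third proposition. It is the only place where conditions (1)--(3) are used.

\begin{proposition}\label{prop:lift}
Assume one of the conditions {\rm (1)--(3)} of Theorem~\ref{thm:main}. For every $H$-valued $L^2$-martingale $M$ there are $z\in L^p(\Omega_T;V)$ and $h\in L^q(\Omega_T;V^*)$ such that
\[
M=z-a*h,\qquad \rho_{z,h}\in\cK\ \text{ almost surely},\qquad \E\|\rho_{z,h}\|_a\le C\,\E\|M(T)\|^2 .
\]
\end{proposition}

\begin{proof}
In the first two cases we construct a decomposition with
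\begin{equation}\label{eq:goal}
\int\E\,\cW_R(\rho_{z,h})\,m(dR)\le C\,\E\|M(T)\|^2 .
\end{equation}
This is enough by Lemma~\ref{lem:kato}(c).

\smallskip
{\em Step 1: The case {\rm (1)}.}
Let $\Lambda$ be the positive self-adjoint operator on $H$ with $V=D(\Lambda^{1/2})$ and $\|x\|_V=\|\Lambda^{1/2}x\|$. Let $\Pi_n$ be its spectral projection for $[2^n,2^{n+1})$. We put
\[
y_n=(I-Q_n)\Pi_nM,\qquad z=\sum_{n\in\Z}y_n,\qquad h=-\sum_{n\in\Z}2^ny_n .
\]
The summands are orthogonal in $V$ and in $V^*$, and $\rho_{z,h}\le3\sum_n2^n\|y_n\|^2$. By Lemma~\ref{lem:window} and \eqref{eq:s},
\begin{align*}
\int\E\,\cW_R(2^n\|y_n\|^2)\,m(dR)&\le34\,\E\|\Pi_nM(T)\|^2\int_0^T\frac{2^na(r)\,dr}{(1+2^nU(r))^2}\\
&\le34\,\E\|\Pi_nM(T)\|^2 .
\end{align*}
Summing over $n$ we obtain the convergence of both series, as well as \eqref{eq:goal}. Finally, $y_n+2^na*y_n=\Pi_nM$ by \eqref{eq:Q}, and so $z-a*h=M$.

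\smallskip
{\em Step 2: An estimate for one scale in the case {\rm (2)}.}
There are no spectral projections now, and the maps $\pi_n$ take their place. Fix $\gamma_0$ with $1<\gamma_0<\min\{2,1/\beta\}$. By \eqref{eq:s} and (2) we have
\[
s_n(r)^2\le(2^nU(r))^{-\gamma_0}\le C\,(2^nU(R))^{-\gamma_0}(R/r)^{\beta\gamma_0}
\]
for $r\le R\le T$. As $\beta\gamma_0<1$, it follows that
\begin{equation}\label{eq:sav}
\frac1R\int_0^Rs_n(r)^2\,dr\le CX^{-\gamma_0},\qquad\text{where }X=\max\{1,2^nU(R)\}.
\end{equation}
Let $b=\min\{1,q-1\}$, and choose $\eps\in(0,b)$ so small that $\gamma:=\gamma_0(1-\eps/b)>1+\eps$. We introduce the numbers
\[
c_n=\sum_{j\in\Z}2^{-\eps|j-n|}\,\E N_j(M(T)),
\]
which form a frequency envelope in the sense of \cite{Tao}. Indeed, by Lemma~\ref{lem:N}(a),
\begin{equation}\label{eq:env}
c_n\le2^{\eps|n-j|}c_j,\qquad\sum_nc_n\le C\,\E\|M(T)\|^2 .
\end{equation}
Put $y_n=(I-Q_n)M$. We claim that
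\begin{equation}\label{eq:scale}
\E\,\cW_R(N_n(y_n))\le CRc_nX^{-\gamma},\qquad n\in\Z,\ 0<R\le T .
\end{equation}

To see this, take an integer $l\ge0$ and consider the $L^2$-martingales
\[
M'(t)=\E\big(\pi_{n+l}M(T)-\pi_{n-l}M(T)\,\big|\,\F_t\big),\qquad M''=M-M' .
\]
From \eqref{eq:band} we get $\E\|M'(T)\|^2\le C2^{\eps l}c_n$. The terminal value of $M''$ is the sum of $\pi_{n-l}M(T)$ and $M(T)-\pi_{n+l}M(T)$. Choosing $y=\pi_{n-l}M(T)$ in the definition of $N_n$, we find
\[
N_n(M''(T))\le2^{1-l}N_{n-l}(M(T))+2^{1-l(q-1)}N_{n+l}(M(T)).
\]
Hence $\E\sup_tN_n(M''(t))\le C2^{(\eps-b)l}c_n$ by Lemma~\ref{lem:N}(c). Further, \eqref{eq:N}, Lemma~\ref{lem:N}(a) and the convexity of $N_n$ give
\[
N_n(y_n)\le C\|(I-Q_n)M'\|^2+C\sup_tN_n(M''(t)).
\]
We apply Lemma~\ref{lem:window} and \eqref{eq:sav} to the first term and arrive at
\[
\E\,\cW_R(N_n(y_n))\le CRc_n2^{\eps l}\big(X^{-\gamma_0}+2^{-bl}\big).
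\]
Now \eqref{eq:scale} follows if $l$ is the least integer with $2^{bl}\ge X^{\gamma_0}$.

\smallskip
{\em Step 3: Summation over the scales in the case {\rm (2)}.}
Define $\zeta_n(t)=\pi_ny_n(t)$ and $\eta_n=2^n(y_n-\zeta_n)$, so that $\|\zeta_n\|_V^p+\|\eta_n\|_*^q\le2^{n+1}N_n(y_n)$. By \eqref{eq:Q} we have, pathwise in $L^2(0,T;H)$,
\[
M=\sum_{n\in\Z}Q_{n-1}y_n=\sum_{n\in\Z}\Big(Q_{n-1}\zeta_n+\tfrac12\,a*(I-Q_{n-1})\eta_n\Big).
\]
Thus $M=z-a*h$ with
\[
z=\sum_{n\in\Z}Q_{n-1}\zeta_n,\qquad h=-\frac12\sum_{n\in\Z}(I-Q_{n-1})\eta_n,
\]
provided that these series converge in $L^p(\Omega_T;V)$ and $L^q(\Omega_T;V^*)$.

Fix $R\in(0,T]$ and let $j=j(R)$ be the integer with $2^{-j-1}<U(R)\le2^{-j}$. Put $\eps'=\min\{1-\eps,\gamma-1-\eps\}>0$. Then \eqref{eq:scale} and \eqref{eq:env} imply
\[
\E\,\cW_R\big(\|\zeta_n\|_V^p+\|\eta_n\|_*^q\big)\le CR\,2^jc_j\,2^{-\eps'|n-j|}.
\]
The expression $(\E\,\cW_R(\|\cdot\|_V^p))^{1/p}$ is an equivalent norm on $L^p(\Omega_T;V)$. Right translations in time do not increase it, so each $Q_n$ is a contraction for this norm. The same is true for $(\E\,\cW_R(\|\cdot\|_*^q))^{1/q}$. Both series therefore converge absolutely, and the triangle inequality gives
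\[
\E\,\cW_R(\rho_{z,h})\le CR\,2^{j(R)}c_{j(R)} .
\]
Since $\int_{(0,r]}R\,m(dR)=\int_0^rm([s,r])\,ds\le U(r)$, we have $\int_{\{j(R)=j\}}R\,m(dR)\le2^{-j}$. The left-hand side of \eqref{eq:goal} is thus at most $C\sum_jc_j$, and \eqref{eq:goal} follows from \eqref{eq:env}.

\smallskip
{\em Step 4: The case {\rm (3)}.}
Here it suffices to find a decomposition with $\E\|\rho_{z,h}\|_{L^1}\le C\,\E\|M(T)\|^2$. After passing to an equivalent norm we may assume that $V^*$ is strictly convex. Then the duality map $J:V\to V^*$ with $\lb Jx,x\rb=\|x\|_V^p=\|Jx\|_*^q$ is single-valued, monotone and hemicontinuous, see Chapter~2 of \cite{Lions}.

Choose simple $V$-valued $\F_T$-measurable random variables $\xi_n$ converging to $M(T)$ in $L^2(\Omega;H)$. The martingales $M_n(t)=\E(\xi_n|\F_t)$ are bounded in $V$. We apply Lemma~\ref{lem:solve} to $-J$ and the trivial decomposition $M_n=M_n-a*0$. It yields progressively measurable processes $z_n$ with $M_n=z_n+a*Jz_n$. By \eqref{eq:apriori} they have the integrability needed in Lemma~\ref{lem:mean}. For $\lambda=1$ that lemma gives
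\[
\E\int_0^T\|Jz_n\|_*^q\,dt=\E\int_0^T\|z_n\|_V^p\,dt\le C\,\E\|\xi_n\|^2 .
\]
Any weak limit point $(z,h)$ of $(z_n,-Jz_n)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Step 1: Square integrable data.}
Suppose that $M=u_0+L$ is an $L^2$-martingale. Take $z$ and $h$ from Proposition~\ref{prop:lift} and put $Z=\|\rho_{z,h}\|_a+S(M)$. That proposition and Lemma~\ref{lem:N} give
\[
\E Z\le C\,\E\|M(T)\|^2,\qquad \sup_t\|M(t)\|^2\le CZ .
\]
Fix $\omega$ outside a null set. Proposition~\ref{prop:trace} shows that $\|z\|^2\le CZ$ almost everywhere. Hence $z\in\cV$ and $\rho_{z,h}+\|z\|^2\in\cK$. By Lemma~\ref{lem:solve} there is a unique $u\in\cV$ with $u=a*A(u)+M$, and
\[
\rho_{u,A(u)}\in\cK,\qquad \|\rho_{u,A(u)}\|_a\le C(\|g\|_a+Z).
\]
We use Proposition~\ref{prop:trace} once more, now for the pair $(u,A(u))$. It shows that $a*A(u)$ exists everywhere, belongs to $C([0,T];H)$, and satisfies
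\[
\sup_t\|(a*A(u))(t)\|^2\le C(\|g\|_a+Z).
\]
The last part of Lemma~\ref{lem:solve} gives the measurability of $u$. The process $a*A(u)+M$ is the desired representative, and \eqref{eq:max} follows by taking expectations.

\smallskip
{\em Step 2: Localization.}
In general there are stopping times $\tau_n$ such that the processes $M_n=\one_{\{\|u_0\|\le n\}}u_0+L(\cdot\wedge\tau_n)$ are $L^2$-martingales and, almost surely, $u_0+L=M_n$ on $[0,T]$ for large $n$. The pathwise conclusions of Step~1 hold for each $M_n$, and hence for $u_0+L$. Measurability again follows from Lemma~\ref{lem:solve}.
\end{proof}

\begin{remark}\label{rem:sharp}
The theorem fails for the fractional kernels of order $\beta\in(1,2)$, even for $L=0$ and a normal linear operator. Let $H$ be the complex space $\ell^2$, viewed as a real space. Let $p=2$, $\|x\|_V^2=\sum n|x_n|^2$ and $(Ax)_n=-ne^{i\phi}x_n$, where $\pi-\beta\pi/2<\phi<\pi/2$. Then (A1)--(A4) hold. For $u_0=(1/n)$, the $n$-th coordinate of a solution must be $n^{-1}E_\beta(-ne^{i\phi}t^\beta)$, with the Mittag-Leffler function $E_\beta$. For $t>0$ and $n\to\infty$ its modulus is asymptotic to $(\beta n)^{-1}\exp(tn^{1/\beta}\cos\frac{\pi-\phi}\beta)$, which is unbounded.
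\end{remark}

\begin{remark}
Consider the linear setting of \cite{SV}, in which a shift of $-A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. With respect to a suitable equivalent scalar product, such an operator is associated with a closed sectorial form, see \cite{LeM,ABH}. So case (1) of Theorem~\ref{thm:main} applies for every admissible kernel, without any relation between the kernel and the angle. For fractional kernels of order $\beta<1$, the result of \cite{SV} needs an angle less than $\beta\pi/2$. On the other hand, \cite{PZ,SV} also treat certain increasing kernels, which are not admissible.
\end{remark}

We close this section with multiplicative noise. Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $H_0$. Let $\widetilde N$ be a compensated Poisson random measure with intensity $dt\otimes\mathfrak n$, where $\mathfrak n$ is a $\sigma$-finite measure on a standard Borel space. Both are taken relative to $(\F_t)$. Put $Y=\mathcal L_2(H_0,H)\oplus L^2(\mathfrak n;H)$, where $\mathcal L_2$ denotes the Hilbert--Schmidt operators. A progressively measurable $b=(b_1,b_2)\in L^2(\Omega_T;Y)$ has a predictable representative, and
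\[
I_b(t)=\int_0^tb_1\,dW+\int_0^t\!\!\int b_2\,d\widetilde N
\]
is a martingale with $\E\|I_b(t)\|^2=\E\int_0^t\|b\|_Y^2\,ds$.

\begin{theorem}\label{thm:mult}
Let $a$, $A$ and $u_0$ be as in Theorem~\ref{thm:main}, with $\E(\|u_0\|^2+\|g\|_a)<\infty$. Let $B:[0,T]\times\Omega\times V\to Y$ be progressively measurable with $B(\cdot,0)\in L^2(\Omega_T;Y)$. Suppose that there is a number $\kappa$ with $0<\kappa<a(0+)\le\infty$ such that
\begin{equation}\label{eq:B}
2\kappa\lb A(t,x)-A(t,y),x-y\rb+\|B(t,x)-B(t,y)\|_Y^2\le K\|x-y\|^2
\end{equation}
for all $(t,\omega)$ and $x,y\in V$. Then the equation
\[
u=u_0+a*A(u)+I_{B(u)}
\]
has a unique progressively measurable solution in $L^p(\Omega_T;V)\cap L^2(\Omega_T;H)$. It has a representative for which $u-I_{B(u)}$ is continuous in $H$ and the left-hand side of \eqref{eq:max} is finite.
\end{theorem}

\begin{proof}
For progressively measurable $b\in L^2(\Omega_T;Y)$ let $u_b$ solve \eqref{eq:V} with $L=I_b$. By \eqref{eq:max} we have $u_b\in L^p(\Omega_T;V)\cap L^2(\Omega_T;H)$. From \eqref{eq:B} and (A4) we get
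\[
\|B(t,x)-B(t,0)\|_Y^2\le C\big(\|x\|_V^p+\|x\|^2+g(t)\big).
\]
So $B$ maps the latter space into $L^2(\Omega_T;Y)$, and the solutions are exactly the processes $u_b$ with $b=B(u_b)$.

As $\lambda\to\infty$ we have $\hat a(\lambda)\to0$ and $\lambda\hat a(\lambda)\to a(0+)$. Choose $\lambda$ with $K\hat a(\lambda)\le\kappa<\lambda\hat a(\lambda)$, and write $|\cdot|_\lambda$ for $L^2$-norms with respect to $e^{-\lambda t}\,dt\,d\P$ on $\Omega_T$. Lemma~\ref{lem:mean} for $u_b-u_{b'}$, combined with \eqref{eq:B}, gives
\[
\Big(1-\frac{K\hat a(\lambda)}\kappa\Big)|u_b-u_{b'}|_\lambda^2+\frac{\hat a(\lambda)}\kappa\,|B(u_b)-B(u_{b'})|_\lambda^2\le\frac1\lambda\,|b-b'|_\lambda^2 .
\]
Hence $b\mapsto B(u_b)$ is a strict contraction. The remaining claims follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Applications}

\subsection{Examples of kernels}

All kernels in this subsection are completely monotone and hence admissible. They can always be used in case (1), so we only discuss conditions (2) and (3).

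\begin{example}\label{ex:frac}
Let $a(t)=e^{-\eta t}t^{\beta-1}/\Gamma(\beta)$ with $\eta\ge0$ and $\beta\in(0,1]$. Then $U(r)$ is comparable to $r^\beta$ on $(0,T]$. Thus (2) holds if $\beta<1$, and (3) holds if $\beta=1$. By H\"older's inequality, $\cK$ contains every nonnegative $g\in L^r(0,T)$ with $r>1/\beta$.
\end{example}

\begin{example}
Derivatives of several orders, or of distributed order, correspond to $\psi(\lambda)=\int_{(0,1]}\lambda^\alpha\,\varpi(d\alpha)$ with a finite measure $\varpi\ne0$. This is an unbounded complete Bernstein function, so $1/\psi$ is the Laplace transform of a completely monotone kernel $a$, see Chapter~7 of \cite{SSV}. If $\varpi$ has an atom at $1$, then $a(0+)=1/\varpi(\{1\})$ and (3) holds.

Suppose instead that $\varpi$ is concentrated on $(0,\beta]$ for some $\beta<1$. Then $\psi(c\lambda)\le c^\beta\psi(\lambda)$ for $c\ge1$. Since $a$ is nonincreasing, we also have $e^{-1}U(r)\le\hat a(1/r)\le2U(r)$. So (2) holds with the constant $2e$. No lower bound on the orders is needed.
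\end{example}

The last example shows what our method leaves open.

\begin{example}
If $\varpi$ is Lebesgue measure on $(0,1)$, then $\hat a(\lambda)=\log\lambda/(\lambda-1)$ and $U(r)$ behaves like $r\log(1/r)$ near $0$. Neither (2) nor (3) is satisfied. Theorem~\ref{thm:main} applies if $V$ is a Hilbert space and $p=2$. We do not know whether its conclusion holds for this kernel and general $V$ and $p$.
\end{example}

\subsection{Illustration}

Let $\mathcal O\subseteq\R^d$ be open and bounded, let $\beta\in(0,1]$, and let $p>\max\{1,2d/(d+2)\}$. We consider the time-fractional equation
\begin{equation}\label{eq:pde}
u(t)=u_0+\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}A(s,u(s))\,ds+L(t)
\end{equation}
in two situations.
\begin{enumerate}[\rm (i)]
\item \emph{Quasilinear systems.} Here $H=L^2(\mathcal O;\R^N)$, $V=W^{1,p}_0(\mathcal O;\R^N)$ and $A(t,u)=\operatorname{div}F(t,\omega,x,\nabla u)$. The function $F$ is measurable for the product of the progressive and Borel $\sigma$-algebras. It is continuous and monotone in its last variable $\xi\in\R^{N\times d}$, with $F\cdot\xi\ge\delta|\xi|^p$ and $|F|\le K|\xi|^{p-1}$. This includes the $p$-Laplacian and linear elliptic systems with bounded measurable random coefficients.
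\item \emph{Porous medium and fast diffusion equations.} Here $H=H^{-1}(\mathcal O)$, $V=L^p(\mathcal O)$ and $A(u)=\Delta(|u|^{p-2}u)$ with the Dirichlet Laplacian.
\end{enumerate}

\begin{proposition}
In both situations, \eqref{eq:pde} has a unique solution for every $\F_0$-measurable $u_0:\Omega\to H$ and every $H$-valued local $L^2$-martingale $L$ with $L(0)=0$. The solution is c\`adl\`ag in $H$, and it is continuous in $H$ if $L$ is.
\end{proposition}

\begin{proof}
Sobolev's embedding gives $V\subseteq H$. In the first situation we have $\lb A(t,u),v\rb=-\int_{\mathcal O}F(t,x,\nabla u)\cdot\nabla v\,dx$. In the second we have $\lb A(u),v\rb=-\int_{\mathcal O}|u|^{p-2}uv\,dx$ if $H$ carries the scalar product induced by $(-\Delta)^{-1}$. In either case (A1) follows from dominated convergence and (A2) from monotonicity. Conditions (A3) and (A4) hold with $g=0$ by the inequalities of Poincar\'e and H\"older. Now use Theorem~\ref{thm:main} and Example~\ref{ex:frac}.
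\end{proof}

Finally, suppose in (i) that $p=2$, that $F$ is uniformly strongly monotone in $\xi$, and that $\beta<1$. Let $\sigma_k$ be progressively measurable vector fields with $\sum_k|\sigma_k|^2$ bounded. Since $a(0+)=\infty$, we may take $\kappa$ as large as we wish, and \eqref{eq:B} holds for the transport noise $\sum_k(\sigma_k\cdot\nabla)u\,dW_k$. By Theorem~\ref{thm:mult}, the resulting system has a unique solution for square integrable initial values, with continuous paths in $L^2(\mathcal O;\R^N)$, however large the $\sigma_k$ are. For linear scalar equations, the absence of a stochastic parabolicity condition is known from \cite{CKK}.

\end{document}
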